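\documentclass[american]{scrartcl}
\KOMAoptions{DIV=14, paper=a4, abstract=on}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel, lmodern, amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{How moving the nodes raises the convergence order in mesh adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth solution, mesh adaptation is expected to reduce the constant in
the error bound, while the polynomial degree fixes the order.
We prove that isoparametric elements of degree $k\ge2$ do not obey this rule.
If the Hessian of the solution is definite, or satisfies a weaker nondegeneracy
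condition, small displacements of the nodes raise the order of the finite
element error in $H^1$ from $k$ to $\max\{k+1,2k-2\}$ for tensor product
elements in any dimension $d$, and to $k+\lfloor (k-1)/d\rfloor$ for simplicial
elements with $d\ge2$.
The size and the sparsity pattern of the linear system do not change.
For a generic Hessian, which may be indefinite and singular on hypersurfaces,
an explicit displacement gives order $k+1$ on graded simplicial meshes for
$d\le 2k+1$.
For quadratic elements this is the highest order possible on regular curved
meshes.
With no condition on the Hessian, the error can still be made $o(h^k)$.
\end{abstract}

\section{Introduction}

Hessian-based mesh adaptation chooses the size, shape, and orientation of the
elements so as to minimize a bound on the interpolation error; e.g.,
see~\cite{CheSunXu07,HuaRus11}.
For linear elements, Kamenski and Huang~\cite{KamHua14} showed that a rough
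approximation of the Hessian suffices for this purpose.
The $H^1$ error on $N$ elements in $d$ dimensions is $\cO(N^{-1/d})$, and the
quality of the Hessian affects only the constant.
For elements of degree $k$ the corresponding rate is $N^{-k/d}$, and the
derivatives of order $k+1$ take the place of the Hessian.
The sharp estimates of Mirebeau~\cite{Mir12} for straight triangles again show a
gain from anisotropy in the constant.

Elements of degree $k\ge2$ offer a further freedom, since their nodes can be
moved while the vertices stay in place.
The classical theory of isoparametric elements~\cite{CiaRav72,Len86} gives
conditions under which this does not lower the order.
Displaced nodes have long been used at crack tips~\cite{HenSha75}, and
metric-based adaptation is now being extended to curved
elements~\cite{BawGarRem25,SanFid16}.
Orders above the classical one have been observed numerically when the geometry
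is treated as an unknown, both for boundary meshes~\cite{RuiSarRoc21} and for a
moving discontinuous Galerkin method~\cite{KerCor21}.

A simple example shows the mechanism.
Consider the Poisson equation on the unit square with the exact solution
\[
   u(x_1,x_2)=e^{x_1}+e^{x_2}
\]
and quadratic elements on any fine shape regular triangulation.
Move the midpoint of each edge $(\ell_1,\ell_2)$ by $(\ell_1^2,\ell_2^2)/24$.
Boundary nodes stay on the boundary.
On a triangle with vertex $a$, the components of the resulting displacement
field are $G_i=-\xi_i^2/6+\text{(affine)}=\cO(h^2)$, where $\xi=x-a$. Thus,
\[
   e^{x_i+G_i}=e^{a_i}\Bigl(1+\xi_i+G_i+\tfrac12\xi_i^2
      +\bigl(\xi_iG_i+\tfrac16\xi_i^3\bigr)\Bigr)+\cO(h^4).
\]
The cubic terms cancel, and the $H^1$ error is $\cO(h^3)$ instead of
$\cO(h^2)$.

How far can the order be raised in this way?
The closest results come from geometric interpolation, because the graph of an
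isoparametric function consists of parametric polynomial patches.
De Boor, H\"ollig, and Sabin~\cite{BooHolSab87} approximated planar curves to
sixth order by cubics.
Rababah~\cite{Rab93} and H\"ollig and Koch~\cite{HolKoc95} conjectured order
$2k$ for degree $k$, and Rababah proved an order of about $4k/3$.
The conjecture is known under restrictions for $k\le5$~\cite{JakKozKraZag07} and
for generic curves when $k$ is squarefree~\cite{Bry21}.
For surfaces, M{\o}rken~\cite{Mor05} gained one order with a single quadratic
patch near a point.
The idea of spending the parametrization on accuracy is due to these works.
A finite element method, however, needs patches that fit together continuously
and fill the domain.
We are not aware of a theorem that raises the order on conforming meshes in two
or more dimensions.

This paper provides such theorems, with a gain proportional to $k$.
For every degree, the only nondegeneracy needed is that of the Hessian.
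The main step is to perturb from a deliberately nonlinear parametrization of the
straight mesh.
At the identity map, the linearized equations for a quadratic function control
only the error terms of degree $k+1$.
At our parametrization they control all terms up to degree $2k-2$ for tensor
product elements.
Every smooth function is nearly quadratic on a small scale, so the implicit
function theorem then removes these terms, one mesh face at a time.

Section~\ref{sect:main} carries out this construction.
Section~\ref{sect:general} treats a general Hessian by an explicit displacement.
An upper limit on the order is proved in Section~\ref{sect:limit}, and
Section~\ref{sect:conclusion} compares the results and lists what remains open.

\section{Convergence of isoparametric approximation for a nondegenerate Hessian}
\label{sect:main}

Let $\Omega\subset\R^d$ be a bounded Lipschitz polytope and let $u$ solve
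\begin{equation}
   \mathcal{L}u=f \quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega,
   \label{eq:bvp}
\end{equation}
where the bilinear form of the second-order operator $\mathcal{L}$ is bounded on
$H^1(\Omega)$ and coercive on $H_0^1(\Omega)$.
Throughout, $k\ge2$, $u$ is the restriction of a function in $C^\infty(\R^d)$,
and $H$ is its Hessian.
Constants may depend on $u$, $\mathcal{L}$, $\Omega$, $k$, and the shape
constants of the mesh family, but not on the mesh size.

\subsection{Isoparametric meshes}

A \emph{straight mesh} is a conforming mesh with elements $K=\Phi_K(\hat K)$ of
diameter $h_K$.
Either $\hat K$ is a simplex, $\Phi_K$ is affine, and $\cV=P_k$ (total degree at
most $k$), or $\hat K$ is a cube, $\Phi_K$ is multilinear, and $\cV=Q_k$ (degree
at most $k$ in each variable).
Lagrange interpolation onto $\cV$ at equispaced nodes is denoted by $I$.

An \emph{isoparametric version} of the mesh is a collection of maps
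$F_K\in\cV^d$ such that the maps $F_K\circ\Phi_K^{-1}$ join to a bi-Lipschitz
homeomorphism $F$ of $\overline\Omega$ onto itself.
The finite element space is
\[
   V_h=\{v\in C(\overline\Omega) : v\circ F_K\in\cV \text{ for all } K\},
\]
and the nodal interpolant is given by $(\Pi_hu)\circ F_K=I(u\circ F_K)$.
As in~\cite{CiaRav72}, a family of such meshes is \emph{regular} if
\begin{equation}
   \abs{(DF_K)^{-1}}\le Ch_K^{-1},\qquad \abs{D^nF_K}\le Ch_K^n\quad(n\ge1).
   \label{eq:regular}
\end{equation}
Let $u_h\in V_h$ be the Galerkin solution, with exact integration and with the
boundary values of $\Pi_hu$.
By C\'ea's lemma,
\begin{equation}
   \norm{u-u_h}_{H^1(\Omega)}\le C\norm{u-\Pi_hu}_{H^1(\Omega)}.
   \label{eq:cea}
\end{equation}
Distances between functions on a reference element are measured in the $C^1$
norm.
If the two bounds on the first derivative in \eqref{eq:regular} hold, the chain
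rule gives
\begin{equation}
   \norm{u-\Pi_hu}_{W^{1,\infty}(F(K))}\le Ch_K^{-1}\dist(u\circ F_K,\cV).
   \label{eq:local}
\end{equation}

In this section we use two kinds of straight meshes, each with a target order
$s$.
\begin{enumerate}
\item[(S)] Shape regular, quasi-uniform simplicial meshes of size $h$, with
   $d\ge2$ and $k\ge d+1$. Here
   \[ s=k+p,\qquad p=\lfloor (k-1)/d\rfloor. \]
\item[(C)] Cubical meshes obtained from a fixed conforming coarse mesh by
   dividing the parameter cube of each coarse cell into cubes of side $h$.
   The coarse cells are images of multilinear diffeomorphisms $\Phi$ defined on
   $[0,1]^d$, and the coordinates that two cells induce on a common face agree
   up to a permutation. Here
   \[ s=\max\{k+1,\,2k-2\}. \]
\end{enumerate}
Cartesian grids are of type (C).
On a general polytope, a coarse mesh is obtained by the usual barycentric
splitting of each simplex of a triangulation into $d+1$ cubes, with each edge
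directed toward the barycenter of the larger face.

For $x\in\overline\Omega$, let $\mathcal{S}(x)$ consist of the tangent spaces of
the closed faces of $\Omega$ that contain $x$ and of the intersections of these
spaces. We count $\overline\Omega$ as a face.
The Hessian is called \emph{nondegenerate} if
\begin{equation}
   \text{the quadratic form $H(x)$ is nondegenerate on $T$},
   \quad\forall T\in\mathcal{S}(x),\quad\forall x\in\overline\Omega .
   \label{eq:nd}
\end{equation}
At an interior point this means $\det H(x)\ne0$.
Every definite Hessian satisfies \eqref{eq:nd}, and so does the Hessian of the
harmonic function $e^{x_1}\cos x_2$ on the unit square.

\subsection{Polynomials on a reference face}

For $1\le j\le d$, the reference face $\hat K_j$ is
$\{1\ge x_1\ge\dots\ge x_j\ge0\}$ in case (S) and $[0,1]^j$ in case (C).
Let $\cV_j$ be $P_k$ or $Q_k$ in $j$ variables.
The bubble function $b$ is the product of the barycentric coordinates in case
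(S) and $\prod_i x_i(x_i-1)$ in case (C).
Its homogeneous part of highest degree is $b_0$.
Let $\cV_j^\circ$ be $P_{k-j-1}$ or $Q_{k-2}$, respectively, so that
$b\,\cV_j^\circ\subset\cV_j$.

The error terms to be removed lie in the span $\cN$ of the monomials of total
degree at most $s$ that do not belong to $\cV_j$.
For a smooth function $v$, we write $[v]\in\cN$ for the sum of these terms in its
Taylor expansion at the origin.
Let $\cN_0$ consist of the elements of $\cN$ that are divisible by $b_0$, and let
$\pi\colon\cN\to\cN_0$ be the orthogonal projection, the monomials being
orthonormal.
Since $b_0$ is homogeneous, $\pi$ acts on each degree separately and commutes
with dilations.

The first lemma supplies the nonlinear parametrization.
Part (a) says that it produces no error terms for a quadratic function.
Part (b) says that bubble displacements can produce any error term in $\cN_0$.

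\begin{lemma}
\label{lem:model}
There is a polynomial $\varphi$ in one variable, of degree at most $k$, with
$\varphi(0)=0$ and $\varphi'(0)=1$, such that the following holds for every
$j\le d$.
\begin{enumerate}
\item[(a)] $[\varphi(y_i)\varphi(y_l)]=0$ for $1\le i,l\le j$.
\item[(b)] There is a linear map $\Lambda\colon\cN_0\to(\cV_j^\circ)^j$ with
   \[
      \pi\Bigl[b_0\sum_{i=1}^j\varphi(y_i)(\Lambda q)_i\Bigr]=q,
      \qquad\forall q\in\cN_0 .
   \]
   In case \textup{(C)}, $\Lambda$ commutes with permutations of the indices.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (S), take $\varphi(t)=t$ if $p=1$ and $\varphi(t)=t+t^p$ otherwise.
Then (a) follows from $2p\le k$.
The space $\cN_0$ has the basis $b_0y^\beta$ with
$k-j\le\abs\beta\le s-j-1$.
Since $k\ge jp+1$, we have $\abs\beta>j(p-1)$, and hence $\beta_i\ge p$ for some
$i$.
The monomial $y^\beta/y_i^p$ has degree at most $k-j-1$, and its product with
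$b_0\varphi(y_i)$ equals $b_0y^\beta$ plus a multiple of $b_0$ of lower degree.
By induction on the degree, the map
$(v_i)\mapsto\pi[b_0\sum_i\varphi(y_i)v_i]$ from $(\cV_j^\circ)^j$ to $\cN_0$ is
onto. Let $\Lambda$ be a right inverse.

In case (C), we first find $\varphi$ and polynomials
$\gamma_n\in\operatorname{span}\{t^2,\dots,t^k\}$ such that
\begin{equation}
   \varphi^2\in P_k+\cO(t^{s+1}),\qquad
   \varphi\gamma_n-t^n\in P_k+\cO(t^{s+1}),\quad k<n\le s.
   \label{eq:gap}
\end{equation}
For $k=2$, take $\varphi=t$ and $\gamma_3=t^2$.
For $k\ge3$ we have $s=2k-2$.
Let $S(z)=\sum_{n=0}^{k-1}\binom{1/2}{n}z^n$, so that
$S(z)^2=1+z+\cO(z^k)$, and set
\[
   \varphi(t)=\binom{1/2}{k-1}^{-1}\,t^kS(1/t).
\]
Then $\varphi(0)=0$, $\varphi'(0)=1$, and $\varphi^2$ is a multiple of
$t^{2k}+t^{2k-1}$ modulo $P_k$.
The degree of $\varphi$ is exactly $k$, so division with remainder gives
$\gamma$ of degree $n-k$ with $\varphi\gamma-t^n\in P_k$.
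The polynomial $\gamma_n=\gamma-\gamma(0)-\gamma'(0)\varphi$ satisfies
\eqref{eq:gap}.

Now (a) holds for $i=l$ by \eqref{eq:gap}, and for $i\ne l$ because the product
lies in $Q_k$.
The space $\cN_0$ is spanned by the monomials $y^\alpha$ with
$\abs\alpha\le s$, all exponents at least $2$, and some $\alpha_i>k$.
The index $i$ is unique because $s\le2k+1$.
Define $\Lambda y^\alpha$ by
\[
   b_0\,(\Lambda y^\alpha)_i=\gamma_{\alpha_i}(y_i)\prod_{l\ne i}y_l^{\alpha_l},
   \qquad (\Lambda y^\alpha)_l=0\quad(l\ne i).
\]
Then $\Lambda y^\alpha\in(Q_{k-2})^j$, and (b) follows from \eqref{eq:gap}.
\end{proof}

The second lemma shows that the remaining error terms are controlled by the
boundary of the face.

\begin{lemma}
\label{lem:boundary}
If $\rho\in\cN$ and $\pi\rho=0$, then
\[
   \norm{\rho}_{C^1(\hat K_j)}\le C\max_{\hat\sigma}
      \dist(\rho|_{\hat\sigma},\cV_j|_{\hat\sigma}),
\]
where $\hat\sigma$ runs through the facets of $\hat K_j$.
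\end{lemma}

\begin{proof}
As $\cN$ is finite dimensional, it suffices to show that $\rho=0$ when the
right-hand side vanishes.
In that case $\rho-I\rho$ vanishes on $\partial\hat K_j$ and is therefore
divisible by $b$.
The operator $I$ strictly lowers the total degree of every monomial in $\cN$.
If $\rho\ne0$, its leading homogeneous part is thus that of $\rho-I\rho$ and
belongs to $\cN_0$.
This contradicts $\pi\rho=0$.
\end{proof}

\subsection{Main result}

\begin{theorem}[Nondegenerate Hessian]
\label{thm:main}
Assume \eqref{eq:nd} and consider a family of straight meshes of type
\textup{(S)} or \textup{(C)}.
For all sufficiently small $h$, these meshes have isoparametric versions with
the same vertices which form a regular family and satisfy
\[
   \norm{u-\Pi_hu}_{L^\infty(\Omega)}
   +h\norm{u-\Pi_hu}_{W^{1,\infty}(\Omega)}\le Ch^{s+1}.
\]
Consequently, the finite element error for \eqref{eq:bvp} on $N$ elements obeys
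\begin{equation}
   \norm{u-u_h}_{H^1(\Omega)}\le CN^{-\frac sd},\qquad
   s=\begin{cases}
      k+\lfloor (k-1)/d\rfloor & \text{in case \textup{(S)}},\\
      \max\{k+1,\,2k-2\} & \text{in case \textup{(C)}}.
   \end{cases}
   \label{eq:main}
\end{equation}
\end{theorem}

\begin{proof}
The maps are built on faces of increasing dimension, as in Lenoir's treatment of
curved boundaries~\cite{Len86}.

\emph{Step 1: directions of displacement.}
For $a\in\overline\Omega$ and a $d\times j$ matrix $A$ of rank $j$, we need a
$d\times j$ matrix $B(a,A)$, depending smoothly on $(a,A)$, with
\begin{equation}
   A^TH(a)B(a,A)=\mathrm{Id}.
   \label{eq:B}
\end{equation}
Its columns must be parallel to each face of $\Omega$ that contains $a$ and is
parallel to the columns of $A$.

Given $(a_0,A_0)$, let $T$ be the intersection of the tangent spaces of these
faces. It contains the columns of $A_0$.
By \eqref{eq:nd}, there is $B_0$ with columns in $T$ and
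$A_0^TH(a_0)B_0=\mathrm{Id}$.
No additional faces qualify for $(a,A)$ near $(a_0,A_0)$, so
$B=B_0(A^TH(a)B_0)^{-1}$ is a local solution.
Both requirements are preserved by convex combinations, and a partition of unity
gives a global solution.
By averaging, we may assume that permuting the columns of $A$ permutes those of
$B$ in the same way.

\emph{Step 2: the starting maps.}
Parametrize each $j$-dimensional mesh face $\sigma$ over $\hat K_j$.
In case (S), order all mesh vertices and set
$\Phi_\sigma(x)=a_0+\sum_i x_i(a_i-a_{i-1})$, where $a_0<\dots<a_j$ are the
vertices of $\sigma$.
In case (C), a face is described by a grid point $\xi$ in the parameter cube of
a coarse cell and a set $J$ of $j$ coordinate directions, and
$\Phi_\sigma(x)=\Phi(\xi+hx)$ for $x\in[0,1]^J$.
Put
\[
   a=\Phi_\sigma(0),\qquad A=h^{-1}D\Phi_\sigma(0).
\]
The matrices $A$ range over a compact set of matrices of rank $j$.

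Write $h=\delta\tau$ with two small parameters.
The constants in Steps 2--5 do not depend on either of them.
Let $\varphi_\tau(t)=\tau\varphi(t)/\varphi(\tau)$, with
$\varphi_0=\varphi$, and let these polynomials act on vectors componentwise.
The polynomial $t\mapsto\tau^{-1}\varphi_\tau(\tau t)$ fixes $0$ and $1$ and
equals $t+\cO(\tau)$.
The facets of $\hat K_j$ are given by equations $x_i=0$, $x_i=1$, or
$x_i=x_{i+1}$, all of which it preserves. Hence the maps
\[
   F_\sigma^0(x)=\Phi_\sigma\bigl(\tau^{-1}\varphi_\tau(\tau x)\bigr)\in\cV_j^d
\]
are compatible with restriction to subfaces.

We describe a map $F_\sigma$ by the scaled polynomial $X$ defined through
\begin{equation}
   F_\sigma(x)=a+\delta X(y),\qquad y=\tau x.
   \label{eq:scaled}
\end{equation}
For $F_\sigma^0$ this polynomial is
\[
   X^0=A\varphi_\tau(y)\quad\text{in case (S)},\qquad
   X^0=\delta^{-1}\bigl(\Phi(\xi+\delta\varphi_\tau(y))-\Phi(\xi)\bigr)
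   \quad\text{in case (C)}.
\]
Both expressions extend smoothly to $\delta=\tau=0$, where they equal
$A\varphi(y)$.

\emph{Step 3: the equation on a face.}
Suppose that corrections have been chosen on the proper subfaces of $\sigma$ and
extended to $\sigma$. Let $E\in\cV_j^d$ be their sum in the scaled variables.
Vertices receive no correction, so $E=0$ for an edge. We set
\begin{equation}
   X=X^0+E+Y_\sigma,\qquad Y_\sigma=b_\tau\,B(a,A)\,\Lambda q,\qquad
   b_\tau(y)=\tau^{\deg b}\,b(y/\tau),
   \label{eq:ansatz}
\end{equation}
with $q\in\cN_0$ to be determined.
The correction $\delta Y_\sigma(\tau x)$ lies in $\cV_j^d$ and vanishes on
$\partial\hat K_j$.
Moreover, $b_\tau$ is a polynomial in $\tau$ whose value at $\tau=0$ is $b_0$.
Taylor's formula gives
\begin{equation}
   u(a+\delta z)=u(a)+\delta\nabla u(a)\cdot z+\delta^2w(z),\qquad
   w(z)=\int_0^1(1-t)\,z^TH(a+t\delta z)z\,dt.
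   \label{eq:w}
\end{equation}
We determine $q$ from
\begin{equation}
   \pi[w\circ X]=0.
   \label{eq:face}
\end{equation}
The left-hand side is smooth in $q$, $E$, $\delta$, $\tau$, and the geometric
data, which are $(a,A)$ in case (S) and $\xi$ in case (C).
For $\delta=\tau=0$ and $E=0$, equation \eqref{eq:B} yields
\[
   w\circ X=\tfrac12\varphi(y)^TA^TH(a)A\,\varphi(y)
      +b_0\,\varphi(y)\cdot\Lambda q+\cO(\abs q^2).
\]
By Lemma~\ref{lem:model}, $\pi[w\circ X]=q+\cO(\abs q^2)$ at these parameter
values.
The implicit function theorem and compactness now show that, if
$\delta+\tau+\abs E$ is below a fixed threshold, then \eqref{eq:face} has a unique
small solution.
It depends smoothly on all parameters and satisfies
\begin{equation}
   \abs q\le C(\delta+\tau+\abs E).
   \label{eq:q}
\end{equation}
Here $\abs\cdot$ is a norm on the coefficients.

\emph{Step 4: extension of the corrections.}
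We define the extensions and show by induction on $j$ that
$\abs E\le C(\delta+\tau)$.
Step 3 then applies in all dimensions once $\delta+\tau$ is small.

In case (S), the correction on a subface $\sigma'$ with reference variables $x'$
is a sum of terms
\[
   \delta\,\tau^n c_\beta\,b(x')\,x'^\beta,\qquad n=\deg b+\abs\beta\le k,\qquad
   \abs{c_\beta}\le C(\delta+\tau).
\]
Here $b(x')$ is the product of the barycentric coordinates of $\sigma'$, and each
$x_i'$ is a sum of such coordinates.
Replace them by the piecewise linear nodal basis functions of the straight mesh.
This extends $b(x')x'^\beta$ to a bounded continuous piecewise polynomial of
degree at most $n$ that vanishes on all faces not containing $\sigma'$.
The substitution $x=y/\tau$ on $\sigma$ multiplies its coefficients by at most
$\tau^{-n}$. Thus $\abs E\le C(\delta+\tau)$.

In case (C), extend the corrections by multilinear interpolation in the
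remaining directions. For $\sigma=(\xi,J)$ this gives
\begin{equation}
   E(y)=\sum_{\emptyset\ne J'\subsetneq J}\;
      \prod_{l\in J\setminus J'}(1+\delta y_lD_l)\;Y_{(\xi,J')}(y_{J'}),
   \label{eq:E}
\end{equation}
where $D_l$ is the forward difference quotient in $\xi_l$ with step
$h=\delta\tau$. We have used $hx_l=\delta y_l$.
Formulas \eqref{eq:ansatz}--\eqref{eq:E} make sense for all $\xi$ in a
neighborhood of $[0,1]^d$, which we may shrink at each level of the induction.
Suppose that the polynomials $Y_{(\xi,J')}$ are smooth in $(\xi,\delta,\tau)$ and
vanish at $\delta=\tau=0$.
Difference quotients of smooth functions are smooth in the step, including step
zero.
Hence $E$ has the same two properties, and by Step 3 so does $Y_{(\xi,J)}$.
In particular, $\abs E\le C(\delta+\tau)$.
Finally, the construction on a mesh face uses only $u$ and the parametrization of
that face and its subfaces, and it commutes with permutations of the
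coordinates.
By uniqueness, two coarse cells produce the same map on a common face.

In both cases we have obtained compatible maps $F_\sigma\in\cV_j^d$ whose scaled
polynomials $X$ have bounded coefficients and satisfy \eqref{eq:face}.

\emph{Step 5: the error.}
We prove by induction on $j$ that
\begin{equation}
   \dist(u\circ F_\sigma,\cV_j)\le C\delta^2\tau^{s+1}.
   \label{eq:claim}
\end{equation}
This is trivial for vertices.
The affine part of \eqref{eq:w}, composed with $F_\sigma$, lies in $\cV_j$.
The derivatives of $w\circ X$ are uniformly bounded near the origin.
Taylor expansion therefore gives, in $C^1(\hat K_j)$,
\[
   u\circ F_\sigma\in\cV_j+\delta^2\rho+\cO(\delta^2\tau^{s+1}),
   \qquad \rho(x)=[w\circ X](\tau x).
\]
Since $\pi$ commutes with dilations, \eqref{eq:face} implies $\pi\rho=0$.
By the induction hypothesis, the restriction of $\rho$ to each facet is within
$C\tau^{s+1}$ of the restriction of $\cV_j$.
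Lemma~\ref{lem:boundary} gives $\rho=\cO(\tau^{s+1})$, which proves
\eqref{eq:claim}.

\emph{Step 6: validity of the mesh.}
Now fix $\delta$ and let $\tau=h/\delta$ tend to zero.
Every bubble has degree at least two, so the corrections are
$\cO(\delta\tau^2)$, and $F_K=\Phi_K+\cO(h\tau)$ in $C^1(\hat K)$.
Thus $F-\mathrm{id}$ is continuous and has gradient $\cO(\tau)$.
Since $\Omega$ is a Lipschitz domain, the maps
$F_t=\mathrm{id}+t(F-\mathrm{id})$, $0\le t\le1$, are bi-Lipschitz onto their
images for small $h$.
They fix the vertices and, by Step 1, map each face $\Gamma$ of $\Omega$ into its
affine hull.

Assume that all $F_t$ preserve the relative boundary of $\Gamma$.
Then the degree of $F_t|_\Gamma$ is one at points inside $\Gamma$ and zero at
points outside.
An injective map has degree $\pm1$ at the images of interior points, so
$F_t(\Gamma)=\Gamma$.
Induction on $\dim\Gamma$ gives $F(\overline\Omega)=\overline\Omega$.

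By \eqref{eq:scaled}, $\abs{D^nF_K}\le C\delta\tau^n=C\delta^{1-n}h^n$, so the
family is regular.
The right-hand side of \eqref{eq:claim} equals $C\delta^{1-s}h^{s+1}$.
This gives the $L^\infty$ bound, and the remaining bounds follow from
\eqref{eq:local}, \eqref{eq:cea}, and $N\le Ch^{-d}$.
\end{proof}

\subsection{Remarks}

For a definite Hessian one can take $B=A(A^THA)^{-1}$.
Every flat mesh face is then mapped onto itself.
On a simplicial mesh or a Cartesian grid, \eqref{eq:main} therefore holds without
changing any element as a set: the nodes only slide within their edges, faces, or
cells.

For $d=1$, the pair $(F_K,I(u\circ F_K))$ is a parametric polynomial curve of
degree $k$.
Theorem~\ref{thm:main} shows that such curves approximate every smooth planar arc
with nonvanishing curvature to order at least $2k-1$, for every $k\ge2$.
This is one short of the order conjectured in~\cite{HolKoc95,Rab93}.

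The matrix $B$ need not be accurate.
In case (S), Step 3 goes through if \eqref{eq:B} holds up to a small fixed
tolerance, with $B$ bounded and parallel to the boundary as before.
Indeed, the derivative with respect to $q$ remains invertible, and the residual
at $q=0$ is still $\cO(\delta+\tau+\abs E)$.
In this role a nonconvergent recovered Hessian is sufficient, much as
in~\cite{KamHua14}.
The residual in \eqref{eq:face}, on the other hand, requires accurate information
on $u$.

\section{Convergence of the isoparametric approximation for a general Hessian}
\label{sect:general}

We now drop \eqref{eq:nd} and consider shape regular simplicial meshes, which may
be graded, for any $k\ge2$.
Let $\sigma_{\min}$ denote the smallest singular value and set
\[
   \varrho(x)=\min\bigl\{\sigma_{\min}(H(x)),\,\dist(x,\partial\Omega)\bigr\},
   \qquad \varrho_K=\max_{x\in K}\varrho(x).
\]
The function $\varrho$ is Lipschitz continuous.
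Let $I_{k-1}$ be Lagrange interpolation of degree $k-1$ on the straight mesh.
For a Lagrange node $z$ of degree $k$, let $h_z$ be the largest diameter of an
element containing $z$.
We move $z$ by the damped Newton step
\begin{equation}
   G(z)=\begin{cases}
      -\dfrac1{k+1}\,H(z)^{-1}\bigl(\nabla u-I_{k-1}\nabla u\bigr)(z)
         & \text{if } h_z\le c_0\varrho(z),\\[1ex]
      0 & \text{otherwise}.
   \end{cases}
   \label{eq:move}
\end{equation}
These values define a continuous piecewise $P_k$ field $G$, and we take
$F=\mathrm{id}+G$.

\begin{theorem}[General Hessian]
\label{thm:general}
If the constant $c_0>0$ is small enough, \eqref{eq:move} defines an isoparametric
version of the mesh, and
\begin{equation}
   \norm{u-\Pi_hu}_{W^{1,\infty}(F(K))}
   \le Ch_K^k\min\Bigl\{1,\frac{h_K}{\varrho_K}\Bigr\},\qquad\forall K.
   \label{eq:general:local}
\end{equation}
If $\varrho^{-1}\in L^r(\Omega)$ with $r=2d/(2k+2+d)$, then for all sufficiently
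large $N$ there is such a mesh with at most $N$ elements for which
\begin{equation}
   \norm{u-u_h}_{H^1(\Omega)}
   \le CN^{-\frac{k+1}d}\norm{\varrho^{-1}}_{L^r(\Omega)}.
   \label{eq:general}
\end{equation}
\end{theorem}

\begin{proof}
At a moved node, $\abs{G(z)}\le Ch_z^k/\varrho(z)\le Cc_0h_z^{k-1}$.
Hence $\abs{\nabla G}\le1/2$ if $c_0$ is small.
As $G=0$ on $\partial\Omega$, extension by the identity makes $F$ a bi-Lipschitz
homeomorphism of $\R^d$, which maps $\overline\Omega$ onto itself.

Fix $K$ and $a\in K$. Write $h=h_K$ and $\xi=x-a$, and measure functions on $K$
in the norm $\sup\abs v+h\sup\abs{\nabla v}$.
Let $\gamma$ be the norm of $G$, so that $\gamma\le Ch^{k-1}\le Ch$.
At each node of $K$,
\begin{equation}
   H(a)G(z)=H(z)G(z)+\cO(h\gamma)=\cO(h^k).
   \label{eq:HG}
\end{equation}
Therefore $G^TH(a)G=\cO(h^k\gamma)=\cO(h^2\gamma)$, and
\begin{align*}
   u(x+G)-u(x)-\nabla u(a)\cdot G
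   &=\int_0^1\bigl(\nabla u(x+tG)-\nabla u(a)\bigr)\cdot G\,dt\\
   &=\xi^TH(a)G+\cO(h^2\gamma).
\end{align*}
Let $\omega_a(\xi)$ be the homogeneous Taylor term of $u$ of degree $k+1$ at $a$.
We obtain
\begin{equation}
   u\circ F\in P_k+\omega_a(\xi)+\xi^TH(a)G+\cO(h^2\gamma+h^{k+2}).
   \label{eq:expansion}
\end{equation}
In particular, $u\circ F\in P_k+\cO(h^{k+1})$ on every element.

If $h\le c_1\varrho_K$ with $c_1$ small enough, then $\varrho\ge\varrho_K/2$ on
$K$, and the first line of \eqref{eq:move} applies at all nodes of $K$.
Thus $\gamma\le Ch^k/\varrho_K$.
By \eqref{eq:HG} and Taylor expansion of $\nabla u$,
\[
   H(a)G=-\frac1{k+1}\bigl(\nabla\omega_a-I_{k-1}\nabla\omega_a\bigr)
      +\cO(h\gamma+h^{k+1}).
\]
This holds first at the nodes and then on $K$, because $H(a)G$ and the main term
are polynomials of degree at most $k$.
Euler's identity gives $\xi\cdot\nabla\omega_a=(k+1)\omega_a$, while
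$\xi\cdot I_{k-1}\nabla\omega_a\in P_k$.
The terms of degree $k+1$ in \eqref{eq:expansion} therefore cancel, and
$u\circ F\in P_k+\cO(h^{k+2}/\varrho_K)$.
With \eqref{eq:local}, this proves \eqref{eq:general:local}.

For \eqref{eq:general} we use the standard greedy refinement~\cite{BinDahDeVPet02}.
Given $t>0$, repeatedly mark the elements with $h_K^d>t\varrho_K^r$, bisect them,
and restore conformity.
Starting from a suitably labeled initial mesh, the resulting meshes are uniformly
shape regular, and the number of added elements is at most a constant times the
total number of marked elements~\cite{Ste08}.
The simplices of generation $n$ have disjoint interiors and volume comparable to
$2^{-n}$.
Those that can be marked lie in $\{t\varrho^r<C2^{-n}\}$.
Hence the total number of marked elements is at most
\[
   C\sum_{n\ge0}2^n\bigl\lvert\{t\varrho^r<C2^{-n}\}\bigr\rvert
   \le\frac Ct\int_\Omega\varrho^{-r}\,dx.
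\]
For $t=C'N^{-1}\int_\Omega\varrho^{-r}\,dx$ with $C'$ large, the process thus
stops with at most $N$ elements.
By \eqref{eq:cea} and \eqref{eq:general:local},
\[
   \norm{u-u_h}_{H^1(\Omega)}^2\le C\sum_Kh_K^{2k+2+d}\varrho_K^{-2}
   =C\sum_K\bigl(h_K^d\varrho_K^{-r}\bigr)^{\frac2r}\le CNt^{\frac2r},
\]
which is \eqref{eq:general}.
\end{proof}

The integrability condition is mild when $r<1$, that is, when $d\le2k+1$.
This covers all degrees $k\ge2$ in two and three dimensions.
The condition then holds if $\nabla\det H\ne0$ at all zeros of $\det H$ in
$\overline\Omega$.
It is also generic in the following sense: for any smooth $u$, it holds for
$u+\frac\mu2\abs x^2$ for almost every $\mu\in\R$.
This follows from Fubini's theorem, since the eigenvalues of the Hessian become
$\lambda_i(x)+\mu$ and $\abs\mu^{-r}$ is locally integrable.

Suppose that $H(z)^{-1}$ in \eqref{eq:move} is replaced by the inverse of a
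recovered Hessian $R$ with $\abs{HR^{-1}-\mathrm{Id}}\le\varepsilon\le1$.
Then $H(z)G(z)$ changes by $\cO(\varepsilon h_z^k)$, and the same proof gives
\eqref{eq:general:local} with the additional term $C\varepsilon h_K^k$.
The full gain is retained if $\varepsilon=\cO(h_K)$ on each element.

Even if $H$ is singular on an open set, the leading error term can be removed.

\begin{theorem}[Arbitrary Hessian]
\label{thm:all}
For every smooth $u$, every sequence of uniformly shape regular simplicial meshes
with maximal diameter $h\to0$ has isoparametric versions with
$\norm{u-u_h}_{H^1(\Omega)}=o(h^k)$.
\end{theorem}

\begin{proof}
We first show that $\omega_a$ vanishes on $\ker H(a)$ for almost every $a$.
Almost every $a$ is a density point of the set where $H$ has the same rank as at
$a$.
Take such a point as the origin, subtract the affine part of $u$, and choose
coordinates $(x',x'')$ with $H(0)=\operatorname{diag}(H',0)$ and $H'$ invertible.
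Then $\eta=\nabla_{x'}u$ and $x''$ are local coordinates.
The partial Legendre transform $v(\eta,x'')=u-\eta\cdot x'$ satisfies
$\nabla_\eta v=-x'$, and $D^2_{x''}v$ is the Schur complement of $D^2_{x'}u$ in
$H$.
This complement vanishes on a set of density one at the origin.
It is therefore flat there, that is, all its derivatives vanish.

Now put $\eta=0$.
The functions $v(0,x'')$ and $x'(0,x'')=-\nabla_\eta v(0,x'')$ vanish at the
origin together with their first derivatives, and their second derivatives are
flat.
Hence both are flat.
Since $u(x'(0,x''),x'')=v(0,x'')$, the restriction of $u$ to $\{x'=0\}$ is flat as
well, which proves the assertion.

Every monomial of $\omega_a$ thus contains one of the variables $x'$.
Consequently, there is a vector $\Psi_a$ of homogeneous polynomials of degree $k$
for which
\[
   e_a(\xi)=\omega_a(\xi)+\xi^TH(a)\Psi_a(\xi)
\]
vanishes.
The solution of least norm is measurable in $a$.
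By truncation and mollification, for each $\varepsilon>0$ we find a field
$a\mapsto\Psi_a$ of class $C_c^\infty(\Omega)$ with
$\int_\Omega\abs{e_a}^2\,da\le\varepsilon^2$.

Let $G(z)$ be the value at $z$ of $(\mathrm{Id}-I_{k-1})\Psi_z$.
A translation of the argument changes $\Psi_z$ only by an element of
$(P_{k-1})^d$. Hence, for $a\in K$,
\[
   G=(\mathrm{Id}-I_{k-1})\Psi_a(\cdot-a)+\cO(h_K^{k+1})=\cO(h_K^k)
   \quad\text{on }K,
\]
with constants depending on $\Psi$.
For small $h$, the map $F=\mathrm{id}+G$ defines an isoparametric version as
before, and \eqref{eq:expansion} becomes
$u\circ F\in P_k+e_a+\cO(h_K^{k+2})$.
Apply \eqref{eq:local}, square, integrate over $a\in K$, and sum over $K$.
With \eqref{eq:cea} this gives
\[
   \limsup_{h\to0}\,h^{-k}\norm{u-u_h}_{H^1(\Omega)}\le C\varepsilon,
\]
where $C$ does not depend on $\Psi$.
A diagonal choice of $\varepsilon$ completes the proof.
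\end{proof}

\section{A limit on the attainable order}
\label{sect:limit}

The conjectures on geometric interpolation rest on a count of parameters.
The same count gives a rigorous limit for regular meshes.
Let $s_*$ be the largest integer with
\[
   \binom{s_*+d}{d}\le(d+1)\left(\binom{k+d}{d}-d\right).
\]
Then $s_*=2k-1$ for $d=1$, and $s_*=3$ for $k=2$ in every dimension.
For fixed $d$, $s_*/k\to(d+1)^{1/d}$ as $k\to\infty$.

\begin{theorem}[Limit on the order]
\label{thm:limit}
There is a nonzero polynomial $Z$ in the derivatives of $u$ of order at most
$s_*+1$, depending only on $k$ and $d$, with the following property.
If $Z\ne0$ at some point of $\Omega$, then for every regular family of
isoparametric simplicial meshes there is $c>0$ such that
\[
   \inf_{v\in V_h}\abs{u-v}_{H^1(\Omega)}\ge cN^{-\frac{s_*}d}
\]
whenever $\max_Kh_K$ is sufficiently small.
\end{theorem}

\begin{proof}
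Let $n=s_*+1$.
Consider the Taylor polynomials of degree $n$ at the origin of the functions
$v\circ X^{-1}$, where $v\in P_k$, $X\in(P_k)^d$, and $X(y)=y+\cO(\abs y^2)$.
They form the image of a polynomial map defined on a space of dimension
$(d+1)(\dim P_k-d)<\dim P_n$.
Hence a nonzero polynomial $Z$ on $P_n$ vanishes on all of them.

Let $U\subset\Omega$ be a closed ball such that $Z$ does not vanish on the Taylor
polynomial of $u$ at any point of $U$.
We claim that
\begin{equation}
   \abs{u-v}_{H^1(F(K))}^2\ge ch_K^{2s_*+d},\qquad\forall v\in V_h,
   \label{eq:lower}
\end{equation}
for all sufficiently small elements $F(K)$ meeting $U$.
Otherwise, scaling and the Poincar\'e inequality give a sequence of such elements
with $h_K\to0$ for which $u\circ F_K$ is within $o(h_K^n)$ of $P_k$ in
$L^2(\hat K)$.
By \eqref{eq:regular}, a subsequence of the polynomials $X_K(y)=F_K(y/h_K)$
converges to some $X$ with $X(0)\in U$ and $DX(0)$ invertible.
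If $w_{K,m}$ is the homogeneous Taylor term of degree $m$ of $u\circ X_K$, then
\[
   u\circ F_K=\sum_{m\le n}h_K^mw_{K,m}+\cO(h_K^{n+1}).
\]
Equivalence of norms on $P_n$ gives $w_{K,m}\to0$ for $k<m\le n$.
Therefore $u\circ X\in P_k+\cO(\abs y^{n+1})$.
After a linear change of $y$ we have $DX(0)=\mathrm{Id}$, so $Z$ vanishes at
$X(0)$. This contradiction proves \eqref{eq:lower}.

The elements meeting $U$ satisfy $\sum h_K^d\ge c\abs U$.
Jensen's inequality gives $\sum h_K^{2s_*+d}\ge cN^{-2s_*/d}$, and the theorem
follows by summing \eqref{eq:lower}.
\end{proof}

The argument also applies to regular $Q_k$ versions of a Cartesian grid whose
edges stay straight.
Take $n=2k$, so that the limit map satisfies
$u\circ X\in Q_k+\cO(\abs y^{2k+1})$.
Restriction to an edge reduces this to the case $d=1$.
For generic $u$, the order on such meshes is therefore at most $2k-1$.

\section{Conclusion and further comments}
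\label{sect:conclusion}

The placement of the nodes determines the convergence order of isoparametric
elements, and the Hessian governs this effect for every degree.
In two dimensions, the $H^1$ orders in terms of $N^{-1/2}$ are as follows.
\begin{center}
\begin{tabular}{l|cccccc|c}
   degree $k$ (classical order) & 2 & 3 & 4 & 5 & 6 & 7 & large $k$\\ \hline
   quadrilaterals, Theorem~\ref{thm:main}
      & 3 & 4 & 6 & 8 & 10 & 12 & $2k-2$\\
   triangles, Theorems~\ref{thm:main} and~\ref{thm:general}
      & 3 & 4 & 5 & 7 & 8 & 10 & $\sim 3k/2$\\
   limit for triangles, Theorem~\ref{thm:limit}
      & 3 & 5 & 7 & 9 & 11 & 12 & $\sim\sqrt3\,k$
\end{tabular}
\end{center}
If $H$ is invertible on $\overline\Omega$, the displacement \eqref{eq:move} is
$\cO(h_K^k)$ and the meshes of Theorem~\ref{thm:general} are regular.
For quadratic simplicial elements and $d\le5$, order three is thus attained and
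is in general the best possible on regular meshes.
For nodes sliding in a Cartesian grid, Theorem~\ref{thm:main} is sharp for $k=2$
and within one order of the limit for all $k$.
For simplicial elements of degree $k\ge3$ a gap remains, and we do not know the
optimal order.

These results concern the accuracy attainable with a given number of unknowns.
The meshes are constructed from the exact solution, the constants may grow quickly
with $k$, and no numerical experiments are reported.
It remains open whether an adaptive iteration based on recovered derivatives
reaches the same orders, and whether a gain proportional to $k$ persists when the
Hessian is singular on a hypersurface.

\begin{thebibliography}{99}

\bibitem{BawGarRem25}
A.~Bawin, A.~Garon, and J.-F.~Remacle,
Isometric simplices for high-order anisotropic mesh adaptation. Part~I:
Definition and existence of isometric triangulations, arXiv:2501.06328, 2025.

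\bibitem{BinDahDeVPet02}
P.~Binev, W.~Dahmen, R.~DeVore, and P.~Petrushev,
Approximation classes for adaptive methods,
\emph{Serdica Math. J.} 28 (2002), 391--416.

\bibitem{BooHolSab87}
C.~de~Boor, K.~H\"ollig, and M.~Sabin,
High accuracy geometric Hermite interpolation,
\emph{Comput. Aided Geom. Design} 4 (1987), 269--278.

\bibitem{Bry21}
T.~Brysiewicz,
Necklaces count polynomial parametric osculants,
\emph{J. Symbolic Comput.} 103 (2021), 95--107.

\bibitem{CheSunXu07}
L.~Chen, P.~Sun, and J.~Xu,
Optimal anisotropic meshes for minimizing interpolation errors in $L^p$-norm,
\emph{Math. Comp.} 76 (2007), 179--204.

\bibitem{CiaRav72}
P.~G.~Ciarlet and P.-A.~Raviart,
Interpolation theory over curved elements, with applications to finite element
methods, \emph{Comput. Methods Appl. Mech. Engrg.} 1 (1972), 217--249.

\bibitem{HenSha75}
R.~D.~Henshell and K.~G.~Shaw,
Crack tip finite elements are unnecessary,
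\emph{Internat. J. Numer. Methods Engrg.} 9 (1975), 495--507.

\bibitem{HolKoc95}
K.~H\"ollig and J.~Koch,
Geometric Hermite interpolation,
\emph{Comput. Aided Geom. Design} 12 (1995), 567--580.

\bibitem{HuaRus11}
W.~Huang and R.~D.~Russell,
\emph{Adaptive Moving Mesh Methods}, Springer, New York, 2011.

\bibitem{JakKozKraZag07}
G.~Jakli\v{c}, J.~Kozak, M.~Krajnc, and E.~\v{Z}agar,
On geometric interpolation by planar parametric polynomial curves,
\emph{Math. Comp.} 76 (2007), 1981--1993.

\bibitem{KamHua14}
L.~Kamenski and W.~Huang,
How a nonconvergent recovered Hessian works in mesh adaptation,
\emph{SIAM J. Numer. Anal.} 52 (2014), 1692--1708; arXiv:1211.2877.

\bibitem{KerCor21}
A.~D.~Kercher and A.~Corrigan,
A least-squares formulation of the moving discontinuous Galerkin finite element
method with interface condition enforcement,
\emph{Comput. Math. Appl.} 95 (2021), 143--171.

\bibitem{Len86}
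M.~Lenoir,
Optimal isoparametric finite elements and error estimates for domains involving
curved boundaries, \emph{SIAM J. Numer. Anal.} 23 (1986), 562--580.

\bibitem{Mir12}
J.-M.~Mirebeau,
Optimally adapted meshes for finite elements of arbitrary order and $W^{1,p}$
norms, \emph{Numer. Math.} 120 (2012), 271--305.

\bibitem{Mor05}
K.~M{\o}rken,
On geometric interpolation of parametric surfaces,
\emph{Comput. Aided Geom. Design} 22 (2005), 838--848.

\bibitem{Rab93}
A.~Rababah,
Taylor theorem for planar curves,
\emph{Proc. Amer. Math. Soc.} 119 (1993), 803--810.

\bibitem{RuiSarRoc21}
E.~Ruiz-Giron\'es, J.~Sarrate, and X.~Roca,
Measuring and improving the geometric accuracy of piece-wise polynomial boundary
meshes, \emph{J. Comput. Phys.} 443 (2021), 110500.

\bibitem{SanFid16}
D.~P.~Sanjaya and K.~J.~Fidkowski,
Improving high-order finite element approximation through geometrical warping,
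\emph{AIAA J.} 54 (2016), 3994--4010.

\bibitem{Ste08}
R.~Stevenson,
The completion of locally refined simplicial partitions created by bisection,
\emph{Math. Comp.} 77 (2008), 227--241.

\end{thebibliography}

\end{document}
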